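\documentclass{amsart}
\numberwithin{equation}{section}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ThmIntro}{Theorem}
\renewcommand{\theThmIntro}{\Alph{ThmIntro}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\def\ZZ{\mathbb{Z}}
\def\sfD{\mathsf{D}}
\def\sfK{\mathsf{K}}
\def\cA{\mathcal{A}}
\def\cP{\mathcal{P}}
\def\mfr{\mathfrak{r}}
\def\mfm{\mathfrak{m}}
\def\op{\mathrm{op}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\sHom}{\underline{Hom}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Modu}{\mathsf{Mod}}
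\DeclareMathOperator{\modu}{\mathsf{mod}}
\DeclareMathOperator{\sMod}{\underline{\mathsf{Mod}}}
\DeclareMathOperator{\smod}{\underline{\mathsf{mod}}}

\title[Slices and tilting in $Q$-shaped derived categories]{Slices and tilting in $Q$-shaped derived categories of exact categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We identify the $Q$-shaped derived category of any idempotent complete exact category $\cA$ with the ordinary derived category of diagrams in $\cA$ on an explicit full subcategory of $Q$. The hypothesis is that $Q$ carries a height function. No periodicity of $Q$ is needed, the base ring may be $\ZZ$, and $\cA$ need not have coproducts or projectives. This extends a theorem of Gratz, Holm, J{\o}rgensen, and Stevenson.

\medskip\noindent
Over a field we prove converses for connected $Q$ which have finite intervals or are not strongly connected. For arbitrary connected $Q$ we show that if the $Q$-shaped derived category of the field is the derived category of a ring, then that ring has finite global dimension and the equivalence holds with coefficients in every $\cA$.
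\end{abstract}

\maketitle

\section{Introduction}

This paper is about triangulated equivalences of the form
\[
\sfD_Q(\cA)\cong\sfD(\cA^\Gamma).
\]
Here $\cA$ is an idempotent complete exact category, for instance any abelian category, and $\sfD_Q(\cA)$ is a derived category in which complexes are replaced by diagrams of shape $Q$. It is being compared with the ordinary unbounded derived category of $\cA^\Gamma$, the category of diagrams in $\cA$ of another shape $\Gamma$. For $\cA=\Modu A$ the two sides are the category $\sfD_Q(A)$ of Holm and J{\o}rgensen \cite{HJ22} and $\sfD(\Gamma\otimes A)$.

Our starting point is \cite[Theorem~A]{GHJS}. There $k$ is an algebraically closed field, $\Lambda$ is a finite dimensional, non-negatively graded, self-injective $k$-algebra with $\Lambda_0$ of finite global dimension, and $Q$ is the category of indecomposable graded projective $\Lambda$-modules. The conclusion is that
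\begin{equation}\label{eq:GHJS}
\sfD_Q(A)\cong\sfD\big(\sHom(T,T)\otimes_kA\big)
\end{equation}
for each $k$-algebra $A$, where $T$ is Yamaura's tilting object \cite{Yam}. We enlarge both the class of shapes and the class of coefficients, and then examine which hypotheses are necessary. The setting is as follows.
\begin{itemize}
\setlength\itemsep{4pt}
\item $k$ is a Dedekind domain or a field.
\item $Q$ is a small $k$-linear category satisfying the conditions of Holm and J{\o}rgensen, recalled in Section~\ref{ssec:hyp}, and $\nu$ is its Serre functor.
\item $\leq$ is the preorder on objects generated by $p\leq q$ when $Q(p,q)\neq0$. Its equivalence classes are the \emph{strong components}, and $Q$ is \emph{strongly connected} if there is only one.
\item A \emph{height function} is an order preserving map $h$ from the objects of $Q$ to $\ZZ$ such that each full subcategory $h^{-1}(m)$ has finite projective dimension as a bimodule over itself.
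\item The \emph{slice} of $h$ is the full subcategory $\Gamma=\{q\mid h(\nu^{-1}q)<0\leq h(q)\}$. It may be infinite.
\end{itemize}

\begin{ThmIntro}[=Theorem~\ref{thm:slice}]\label{thm:A}
If $\Gamma$ is the slice of a height function on $Q$, then for every idempotent complete $k$-linear exact category $\cA$ there is a triangulated equivalence
\[
\sfD_Q(\cA)\cong\sfD(\cA^\Gamma).
\]
\end{ThmIntro}

In the situation of \cite{GHJS} the grading provides a height function, and we recover \eqref{eq:GHJS}. The next result shows that for two large classes of shapes, Theorem~\ref{thm:A} applies whenever an equivalence of the stated kind exists.

\begin{ThmIntro}[=Theorems~\ref{thm:intervals} and \ref{thm:generator}]\label{thm:B}
Let $k$ be a field, let $Q$ be connected, and let $A$ be any non-zero $k$-algebra.
\begin{enumerate}
\item Suppose that all intervals of $\leq$ are finite. Then $\sfD_Q(A)$ is the derived category of a small preadditive category if and only if each strong component has finite global dimension, if and only if $Q$ has a height function.
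\item Suppose that $Q$ is not strongly connected. Then $\sfD_Q(A)$ is the derived category of a ring if and only if it has a single compact generator, if and only if $Q$ has a height function with finite slice.
\end{enumerate}
\end{ThmIntro}

For example, if $Q$ has no cycles, then $\sfD_Q(A)$ is the derived category of a ring precisely when $\nu$ has finitely many orbits. There are also strongly connected shapes which give derived categories of rings, and we exhibit one in Section~\ref{ssec:strong}. We do not have a combinatorial test for recognising these. They are, however, covered by our last theorem, whose hypothesis is necessary for its conclusion.

\begin{ThmIntro}[=Proposition~\ref{prop:finite} and Theorem~\ref{thm:universal}]\label{thm:C}
Let $k$ be a field and let $Q\not\cong k$ be connected. Suppose that $\sfD_Q(k)\cong\sfD(B)$ for some ring $B$. Then $B$ is a finite dimensional $k$-algebra of finite global dimension, $\nu$ acts freely on the objects of $Q$ with finitely many orbits, and
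\[
\sfD_Q(\cA)\cong\sfD(\cA^B)
\]
for every idempotent complete $k$-linear exact category $\cA$.
\end{ThmIntro}

The closest work since \cite{GHJS} is by Jasso and by Slaftsos. Jasso \cite{Jas} shows that a tilting subcategory of $\sfD_Q(k)$, when one is given, induces a tilting subcategory of $\sfD_Q(A)$ for each flat $k$-algebra $A$. For $Q$ without cycles, Slaftsos \cite{Sla} constructs t-structures from admissible partitions of $Q$ and, over an algebraically closed field, silting objects from a finite dimensional boundary algebra. Up to a shift by $\nu$, our slice is given by the same rule as his boundary. Both papers take coefficients in modules and use compact generators, which are not available for general $\cA$. For $N$-complexes, Iyama, Kato, and Miyachi prove Theorem~\ref{thm:A} under additional conditions on an abelian category \cite{IKM}, and prove its homotopy category version for additive categories \cite{IKM2}.

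The prototype of all these equivalences is Happel's theorem on repetitive algebras \cite{Hap}. To prove Theorem~\ref{thm:A} we cut a complete resolution according to the heights of its generators, an idea taken from Orlov \cite{Orl}. The necessity in Theorem~\ref{thm:B}(1) follows the argument of \cite[Theorem~3.1]{Yam}. Part (2) needs a different argument, since nothing is assumed about the self-extensions of the generator. When $Q$ comes from a non-negatively graded algebra, the finiteness of global dimension in Theorem~\ref{thm:C} is due to Kimura, Minamoto, and Yamaura \cite{KMY}.

Section~\ref{sec:prelim} sets up $\sfD_Q(\cA)$, Section~\ref{sec:Q} proves the three theorems, and Section~\ref{sec:ex} gives examples, among them a complete answer for local algebras graded by any abelian group.

\section{Preliminaries}\label{sec:prelim}

\subsection{Standing hypotheses}\label{ssec:hyp}

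Throughout, $k$ is a Dedekind domain or a field, $\otimes=\otimes_k$, and $(-)^*=\Hom_k(-,k)$. The small $k$-linear category $Q$ satisfies the following self-dual conditions from \cite{HJ22}.
\begin{enumerate}
\item Each $Q(p,q)$ is a finitely generated projective $k$-module.
\item Each $Q(q,-)$ and $Q(-,q)$ vanishes on all but finitely many objects.
\item There is an autoequivalence $\nu$ with $Q(p,q)\cong Q(q,\nu p)^*$ naturally.
\item There is a nilpotent ideal $\mfr$ with $Q(q,q)=k\oplus\mfr(q,q)$, and with $\mfr(p,q)=Q(p,q)$ for $p\neq q$.
\end{enumerate}
Distinct objects are non-isomorphic, so $\nu$ is an automorphism. It preserves $\mfr$, since $\mfr(q,q)$ is the set of nilpotent endomorphisms of $q$. By (3) we have $q\leq\nu q$.

Sets of objects are identified with full subcategories. A set $C$ is \emph{convex} if $c\leq q\leq c'$ with $c,c'\in C$ implies $q\in C$. We call $Q$ \emph{connected} if any two objects are joined by a zigzag of non-zero morphisms.

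We fix an idempotent complete $k$-linear exact category $\cA$. Its acyclic complexes form a thick subcategory of $\sfK(\cA)$, closed under isomorphisms, with quotient $\sfD(\cA)$; see \cite{Nee}. Verdier quotients are formed in a larger universe if necessary. For a small $k$-linear category or a $k$-algebra $C$, let $\cA^C$ be the category of $k$-linear functors $C^\op\to\cA$ with the pointwise exact structure. Thus $(\Modu A)^C=\Modu(C\otimes A)$. A complex in $\cA^C$ is acyclic if and only if it is so at each object. It is \emph{pointwise contractible} if its value at each object is contractible, and a chain map with such a cone is a \emph{pointwise equivalence}.

\subsection{Induced diagrams}

Since $\cA$ is idempotent complete, $V\otimes M$ is defined for $M\in\cA$ and $V$ finitely generated projective over $k$. More generally, $Y\otimes_CN\in\cA$ is defined for $Y\in\cA^C$ and a finitely generated projective left $C$-module $N$, by additivity from $Y\otimes_CC(c,-)=Y(c)$.

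For $C\subseteq Q$ and a family $M=(M_c)_{c\in C}$ in $\cA$, set
\[
\ind M=\bigoplus_{c\in C}C(-,c)\otimes M_c .
\]
The sum is finite at each object, and $\Hom(\ind M,X)=\prod_c\cA(M_c,X(c))$. Let $\cP_C\subseteq\cA^C$ be the full subcategory of these \emph{induced} diagrams. We write $\cP=\cP_Q$, and let $\cP(C)\subseteq\cP$ consist of the $\ind M$ with $M_q=0$ for $q\notin C$. Then
\begin{equation}\label{eq:res}
\Hom(P,X)=\Hom(P|_C,X|_C)\qquad\text{for }P\in\cP(C),\ X\in\cA^Q,
\end{equation}
and restriction is an equivalence $\cP(C)\to\cP_C$.

A morphism $\ind M\to\ind N$ is a matrix with entries in $Q(p,q)\otimes\cA(M_p,N_q)$. Reducing modulo $\mfr$ gives additive functors
\[
t_q\colon\cP_C\to\cA,\qquad t_q(\ind M)=M_q .
\]
The morphisms killed by every $t_q$ form a nilpotent ideal.

\begin{lem}\label{lem:induced}
The category $\cP_C$ is closed under summands in $\cA^C$. Moreover, for a complex $P$ over $\cP$:
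\begin{enumerate}
\item if every $t_qP$ is contractible, then $P$ is contractible;
\item if every $t_qP$ is acyclic, then $P$ is acyclic.
\end{enumerate}
\end{lem}

\begin{proof}
Let $e$ be an idempotent on $\ind M$ and set $e_0=\ind(t_qe)_q$. Then $ee_0+(1-e)(1-e_0)$ is the identity modulo the nilpotent ideal, so is invertible, and it conjugates $e_0$ to $e$. The image of $e_0$ is induced, which proves the first claim.

For (1), contractions of the $t_qP$ induce a map $s$ of degree $-1$ on $P$. The null-homotopic chain map $ds+sd$ is the identity modulo the nilpotent ideal, so is invertible.

For (2), fix $p$ and let $N_i\subseteq Q(p,-)$ consist of the morphisms $f$ with $af\in\mfr^i$ for some non-zero $a\in k$. This is a finite filtration by subfunctors with $\mfr N_i\subseteq N_{i+1}$. The values of $N_i/N_{i+1}$ are finitely generated and torsion free, hence projective. So $P(p)$ has a finite degreewise split filtration whose subquotients are the finite sums $\bigoplus_q(N_i/N_{i+1})(q)\otimes t_qP$. These are acyclic.
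\end{proof}

\subsection{Homotopy and derived categories}

Consider the exact structure on $\cA^Q$ given by the pointwise split sequences. Induced diagrams are projective for it, and the counit $\ind(X(q))_q\to X$ is a pointwise split epimorphism. Dually, the diagrams $\bigoplus_qQ(q,-)^*\otimes M_q$ provide enough injectives. Since
\begin{equation}\label{eq:serre}
Q(q,-)^*\cong Q(-,\nu q),
\end{equation}
this is a Frobenius structure with projective-injectives $\cP$. We denote its stable category by $\sfK_Q(\cA)$.

As for any Frobenius category, $P\mapsto\Coker(P^{-1}\to P^0)$ is a triangulated equivalence to $\sfK_Q(\cA)$ from the homotopy category of complete resolutions; see \cite[Section~4.3]{Kel}. Here a complete resolution is a pointwise contractible complex over $\cP$. If $P$ is a complete resolution of $X$, then $\Hom_{\sfK_Q(\cA)}(X,\Sigma^nX')$ is the $n$th cohomology of the complex $\Hom(P,X')$.

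\begin{defn}
A diagram with complete resolution $P$ is \emph{exact} if every $t_qP$ is acyclic. The \emph{$Q$-shaped derived category} $\sfD_Q(\cA)$ is the Verdier quotient of $\sfK_Q(\cA)$ by the thick subcategory of exact diagrams.
\end{defn}

\begin{prop}
For a $k$-algebra $A$, the triangulated category $\sfD_Q(\Modu A)$ is the category $\sfD_Q(A)$ of Holm and J{\o}rgensen, formed with contravariant diagrams as in \cite{GHJS}.
\end{prop}

\begin{proof}
By a theorem of Slaftsos and Vit\'oria \cite[Theorem~6.11]{SV}, the canonical functor $\sfK_Q(\Modu A)\to\sfD_Q(A)$ is a Verdier localisation. Its kernel is the class $\mathscr E$ of diagrams $X$ with $\Ext^1_Q(S_q,X)=0$ for all $q$, where $S_q=Q(-,q)/\mfr(-,q)$; see \cite[Theorem~7.1]{HJ22}. In particular $\mathscr E$ is closed under $\Sigma^{\pm1}$.

By \eqref{eq:serre} and adjunction, the functors $\Ext^{>0}_Q(S_q,-)$ vanish on $\cP$, and $\Hom_Q(S_q,-)\cong t_{\nu q}$ on $\cP$. So if $P$ is a complete resolution of $X$, then $\Ext^1_Q(S_q,\Sigma^nX)\cong\mathrm H^{n+2}(t_{\nu q}P)$ for all $n\in\ZZ$. Hence $\mathscr E$ is the class of exact diagrams.
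\end{proof}

\subsection{Change of base}

In this subsection $k$ is a field, so $\sfD_Q(k)$ is the stable module category $\sMod Q$. For a $k$-algebra $A$ there is a triangulated functor $i^*=-\otimes A\colon\sMod Q\to\sfD_Q(A)$. The objects $i^*S_q$ form a set of compact generators of $\sfD_Q(A)$ by \cite[Theorem~D]{HJ24}. In particular, the compact objects of $\sMod Q$ form the stable category $\smod Q$ of finite dimensional modules. The next lemma is the base change computation of \cite{GHJS,Jas}.

\begin{lem}\label{lem:bc}
For $M,N\in\smod Q$ we have $\Hom_{\sfD_Q(A)}(i^*M,i^*N)\cong\sHom(M,N)\otimes A$.
\end{lem}

\begin{proof}
Adjunction gives $\Hom_{\sfK_Q(\Modu A)}(i^*M,X)=\sHom(M,X)$. Exact diagrams are projective over $Q$ by Lemma~\ref{lem:induced}(1) for $\Modu k$, so this group vanishes on them and is unchanged in the Verdier quotient. Finally, $i^*N$ is a coproduct of copies of $N$ as a $Q$-module, and $M$ is compact.
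\end{proof}

\begin{lem}\label{lem:convex}
If $C$ is convex and $c,c'\in C$, then $\Ext^n_C(S_c,S_{c'})\cong\Ext^n_Q(S_c,S_{c'})$.
\end{lem}

\begin{proof}
The minimal projective resolution of $S_c$ involves only $Q(-,q)$ with $q\leq c$. Those with $q\notin C$ vanish on $C$, so the resolution restricts to a minimal projective resolution over $C$.
\end{proof}

The rule $\nu X=X\circ\nu^{-1}$ defines an autoequivalence of $\sfD_Q(A)$, and $\nu S_q\cong S_{\nu q}$. By \eqref{eq:serre} we have $\Hom(P,X)^*\cong\Hom(X,\nu P)$ for finitely generated projective $P$. Applied to a complete resolution, this gives Auslander--Reiten duality
\begin{equation}\label{eq:AR}
\sHom(M,X)^*\cong\sHom(X,\Sigma^{-1}\nu M)\qquad\text{for }M\in\smod Q,\ X\in\sMod Q.
\end{equation}

\section{The $Q$-shaped derived category}\label{sec:Q}

\subsection{Resolutions}

We return to general $k$ and $\cA$. We need to resolve unbounded complexes using only sums which are finite at each object of $Q$, and begin with a single level of a height function.

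\begin{lem}\label{lem:level}
Let $C\subseteq Q$ have finite projective dimension as a bimodule, and let $Y$ be a complex in $\cA^C$. There is a pointwise equivalence $\varepsilon\colon R\to Y$, with $R$ a complex over $\cP_C$, such that:
\begin{enumerate}
\item $R$ lies in the thick subcategory of $\sfK(\cP_C)$ generated by the $\ind M$, where $M$ is a family of complexes in $\thick(Y(c)\mid c\in C)\subseteq\sfK(\cA)$;
\item if $Y$ is a complex over $\cP_C$, then $\varepsilon$ is a homotopy equivalence.
\end{enumerate}
\end{lem}

\begin{proof}
The bar resolution of the bimodule $C(-,?)$ has the projective terms
\[
B_n=\bigoplus_{c_0,\ldots,c_n}C(-,c_0)\otimes C(c_0,c_1)\otimes\cdots\otimes C(c_n,?).
\]
For some $d$ it can be truncated to a resolution $0\to B'_d\to B_{d-1}\to\cdots\to B_0\to C\to0$ with $B'_d$ a summand of $B_d$. With the first variable fixed, this is a bounded exact complex of finitely generated projective left $C$-modules, so is contractible. Applying $Y\otimes_C-$ gives a sequence of complexes
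\begin{equation}\label{eq:bar}
0\to R_d\to\cdots\to R_0\to Y\to0
\end{equation}
which at each object has a contraction commuting with the differential of $Y$. Let $R$ be the total complex of $R_d\to\cdots\to R_0$. Then $R\to Y$ is a pointwise equivalence. Each $R_n$ is a summand of $\ind M$, where $M_{c_0}$ is the finite sum $\bigoplus C(c_0,c_1)\otimes\cdots\otimes Y(c_n)$. With Lemma~\ref{lem:induced}, this shows that $R$ is a complex over $\cP_C$ and gives (1).

In case (2), each cohomological degree of \eqref{eq:bar} is a bounded pointwise split exact sequence in $\cP_C$, so is contractible in $\cA^C$. These contractions define a map $s$ on the cone of $\varepsilon$ such that $ds+sd-\id$ raises the index $n$, and is therefore nilpotent. So $ds+sd$ is invertible and the cone is contractible.
\end{proof}

\begin{prop}\label{prop:res}
Let $g$ be a height function and put $J=\{q\mid g(q)<0\}$.
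\begin{enumerate}
\item If $P$ is a complex over $\cP(J)$ and $Z$ is a pointwise contractible complex in $\cA^Q$, then $\Hom_{\sfK(\cA^Q)}(P,Z)=0$.
\item Each complex $Y$ in $\cA^Q$ vanishing outside $J$ receives a pointwise equivalence from a complex over $\cP(J)$.
\item If $P$ is an acyclic complex over $\cP(J)$, then every $t_qP$ is acyclic.
\end{enumerate}
\end{prop}

\begin{proof}
Write $Q_m=g^{-1}(m)$. In a complex $P$ over $\cP(J)$, the summands induced from objects of height at least $m$ form a degreewise split subcomplex $P_{\geq m}$. We have $P_{\geq0}=0$, and $P_m=P_{\geq m}/P_{\geq m+1}$ is a complex over $\cP(Q_m)$. Diagrams in $\cP(Q_m)$ vanish at heights greater than $m$, so $P_{\geq m}$ and $P$ agree at heights at least $m$.

(1) For a family of complexes $M$, the complex $\Hom(\ind M,Z)=\prod_q\Hom(M_q,Z(q))$ is exact. By Lemma~\ref{lem:level} and the equivalence $\cP(Q_m)\cong\cP_{Q_m}$, so is $\Hom(P_m,Z)$, and hence so is $\Hom(P_{\geq m},Z)$. Thus $\Hom(P,Z)$ is the limit of a tower of surjections between exact complexes of $k$-modules, and is exact.

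(2) We construct compatible maps $P_{\geq m}\to Y$ whose cones are contractible at heights at least $m$, starting from $P_{\geq0}=0$. Let $Z$ be the cone of $P_{\geq m+1}\to Y$. Lemma~\ref{lem:level} and \eqref{eq:res} give a complex $R$ over $\cP(Q_m)$ and a map $R\to Z$ which is a homotopy equivalence at each object of $Q_m$. Its cone agrees with $Z$ at greater heights, so is contractible at all heights at least $m$. This cone is also the cone of a map $P_{\geq m}\to Y$ extending the previous one, where $P_{\geq m}=R\oplus P_{\geq m+1}$ as a graded object. The construction stabilises at each object, and the union is the required complex.

(3) Suppose by descending induction that $t_qP$ is acyclic when $g(q)>m$. Then $P_{\geq m+1}$ is acyclic by Lemma~\ref{lem:induced}(2), and hence so is $(P/P_{\geq m+1})|_{Q_m}=P_m|_{Q_m}$. By Lemma~\ref{lem:level}, this complex lies in the thick subcategory of $\sfK(\cP_{Q_m})$ generated by the $\ind M$ with all $M_q$ acyclic. Applying $t_q$ for $q\in Q_m$ completes the induction.
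\end{proof}

\subsection{Slices}

Let $h$ be a height function and put
\[
U=\{q\mid h(q)\geq0\},\qquad J=Q\setminus\nu U,\qquad\Gamma=U\cap J.
\]
The sets $\nu U\subseteq U$ are upward closed, $J$ is downward closed, and $\Gamma$ is the slice. Proposition~\ref{prop:res} applies to $J$, with $g=h\nu^{-1}$. It also applies to $Q^\op$ and $\cA^\op$ with $g=-h-1$. By \eqref{eq:serre}, this dual form says the following.
\begin{itemize}
\item[$(1')$] Each map from a pointwise contractible complex to a complex over $\cP(\nu U)$ is null-homotopic.
\item[$(2')$] Each complex vanishing outside $U$ has a pointwise equivalence to a complex over $\cP(\nu U)$.
\item[$(3')$] If $P$ is an acyclic complex over $\cP(\nu U)$, then every $t_qP$ is acyclic.
\end{itemize}

There are no non-zero maps from $\cP(\nu U)$ to $\cP(J)$. So each complex $P$ over $\cP$ sits in a functorial, degreewise split sequence
\begin{equation}\label{eq:cut}
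0\to P_+\to P\to P_-\to0
\end{equation}
with $P_+$ over $\cP(\nu U)$ and $P_-$ over $\cP(J)$. Note that $P_-$ vanishes outside $J$ and, by \eqref{eq:serre}, that $P_+$ vanishes outside $U$. We set
\[
\Phi P=P_-|_\Gamma .
\]
Summands induced from $J\setminus U$ vanish on $\Gamma$, so $\Phi$ is a triangulated functor $\sfK(\cP)\to\sfK(\cP_\Gamma)$.

\begin{thm}\label{thm:slice}
Applying $\Phi$ to complete resolutions gives triangulated equivalences
\[
\sfK_Q(\cA)\cong\sfK(\cP_\Gamma)\qquad\text{and}\qquad\sfD_Q(\cA)\cong\sfD(\cA^\Gamma).
\]
In particular, $\sfD_Q(A)\cong\sfD(\Gamma\otimes A)$ for every $k$-algebra $A$, flat or not.
\end{thm}

\begin{proof}
As $\Gamma$ is convex, extension by zero is a functor $e\colon\cA^\Gamma\to\cA^Q$. If $X$ vanishes outside $J$, then $e(X|_\Gamma)$ is naturally a quotient of $X$, and $\Hom(X,eY)=\Hom(X|_\Gamma,Y)$.

We first prove full faithfulness. Let $P$ and $P'$ be complete resolutions. Outside $U$ the complex $P'_-$ agrees with $P'$, so is contractible at each object. Hence $P'_-\to e\Phi P'$ is a pointwise equivalence. In the homotopy categories we obtain
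\begin{align*}
\Hom(P,P')&\cong\Hom(P,P'_-)\cong\Hom(P_-,P'_-)\\
&\cong\Hom(P_-,e\Phi P')\cong\Hom(\Phi P,\Phi P').
\end{align*}
The first isomorphism holds by $(1')$, the second because there are no maps from $\cP(\nu U)$ to $\cP(J)$, and the third by Proposition~\ref{prop:res}(1). The composite is the map given by $\Phi$.

Now let $Y$ be any complex in $\cA^\Gamma$. Proposition~\ref{prop:res}(2) and $(2')$ give pointwise equivalences $R\to eY\to R'$, with $R$ over $\cP(J)$ and $R'$ over $\cP(\nu U)$. The desuspended cone $P$ of their composite is a complete resolution with $P_-=R$. So there is a pointwise equivalence
\begin{equation}\label{eq:approx}
\Phi P=R|_\Gamma\to Y.
\end{equation}
If $Y$ is a complex over $\cP_\Gamma$, then so is the cone $Z$ of \eqref{eq:approx}, and $Z\cong\widetilde Z|_\Gamma$ for a complex $\widetilde Z$ over $\cP(\Gamma)\subseteq\cP(J)$. Proposition~\ref{prop:res}(1) gives $\Hom(Z,Z)\cong\Hom(\widetilde Z,eZ)=0$ in the homotopy category. Thus $\Phi P\cong Y$, which proves the first equivalence.

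We claim that it matches exact diagrams with acyclic complexes. Let $P$ be a complete resolution. If all $t_qP$ are acyclic, then $P_-$ is acyclic by Lemma~\ref{lem:induced}(2), and so is $\Phi P$. Conversely, if $\Phi P$ is acyclic, then so is the pointwise equivalent complex $P_-$, and then so is $P_+$ by \eqref{eq:cut}. Proposition~\ref{prop:res}(3) and $(3')$ show that all $t_qP$ are acyclic.

It follows that $\sfD_Q(\cA)$ is the quotient of $\sfK(\cP_\Gamma)$ by its acyclic complexes. By \eqref{eq:approx}, every object of $\sfK(\cA^\Gamma)$ receives a quasi-isomorphism from the full triangulated subcategory $\sfK(\cP_\Gamma)$. By the calculus of fractions, the quotient is therefore $\sfD(\cA^\Gamma)$.
\end{proof}

\begin{rem}\label{rem:T}
Let $k$ be a field, let $U$ be any upward closed set, and let $\Gamma=U\setminus\nu U$. For $b\in\Gamma$ let $T_b$ be $\Gamma(-,b)$ extended by zero. The kernel of $Q(-,b)\to T_b$ vanishes on $U$, while $T_b$ vanishes outside $U$. Splicing minimal projective and injective resolutions therefore gives a complete resolution $P$ of $T_b$ with
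\[
P^{<0}\in\cP(Q\setminus U),\qquad P^0=Q(-,b),\qquad P^{>0}\in\cP(\nu U).
\]
So for $c\in\Gamma$ the space $\sHom(T_b,\Sigma^nS_c)$ is $k$ if $(c,n)=(b,0)$, and is zero otherwise. In the situation of Theorem~\ref{thm:slice}, the equivalence sends $T_b$ to $\Gamma(-,b)$.
\end{rem}

\subsection{Generators and converses}

For the rest of Section~\ref{sec:Q}, $k$ is a field and $Q$ is connected. We use the fact that a finite dimensional algebra whose semisimple quotient is a product of copies of $k$ has projective dimension as a bimodule equal to its global dimension \cite[Section~1.5]{Hap2}.

\begin{thm}\label{thm:intervals}
Suppose that each set $\{x\mid p\leq x\leq q\}$ is finite, and let $A\neq0$ be a $k$-algebra. The following are equivalent.
\begin{enumerate}
\item $\sfD_Q(A)$ is equivalent to the derived category of a small preadditive category.
\item Each strong component of $Q$ has finite global dimension.
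\item $Q$ has a height function.
\end{enumerate}
\end{thm}

\begin{proof}
Under (1), compact objects are perfect complexes, so any two satisfy $\Hom(X,\Sigma^nY)=0$ for $n\gg0$. By Lemma~\ref{lem:bc}, for each $p$ and $q$ we have $\Ext^n_Q(S_p,S_q)=0$ for $n\gg0$. Strong components are finite and convex, so Lemma~\ref{lem:convex} gives (2).

Assume (2). It suffices to find an order preserving injection from the poset of strong components to $\ZZ$, and we recall the standard construction. The poset is countable, since $Q$ is connected and locally bounded. As intervals are finite, it is a union of finite convex subsets $W_1\subseteq W_2\subseteq\cdots$. Given an order preserving injection on $W_n$, let $W'$ consist of the elements of $W_{n+1}\setminus W_n$ lying below an element of $W_n$, and let $W''$ consist of the other new elements. Place a linear extension of $W'$ below the image of $W_n$, and one of $W''$ above it. This preserves the order: no element of $W_n$ is below an element of $W'$, by convexity, and no element of $W''$ is below an element of $W_n\cup W'$. This gives (3).

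Finally, (3) implies (1) by Theorem~\ref{thm:slice}.
\end{proof}

Note that $Q$ fails to be strongly connected exactly when it has a non-empty proper upward closed set of objects.

\begin{thm}\label{thm:generator}
Let $U$ be a non-empty proper upward closed set, let $\Gamma=U\setminus\nu U$, and let $A\neq0$ be a $k$-algebra. The following are equivalent.
\begin{enumerate}
\item $\sfD_Q(A)$ is equivalent to the derived category of a ring.
\item $\sfD_Q(A)$ has a single compact generator.
\item $\Gamma$ is finite and has finite global dimension.
\item $Q$ has a height function with finite slice.
\end{enumerate}
\end{thm}

\begin{proof}
If $Q(p,q)\neq0$, then $p\leq q\leq\nu p$. By connectedness, any two objects therefore satisfy $p\leq\nu^nq$ for $n\gg0$. Hence
\[
h(q)=\max\{n\mid\nu^{-n}q\in U\}
\]
is well defined. It is order preserving, $U=\{q\mid h(q)\geq0\}$, and $h^{-1}(m)=\nu^m\Gamma$. So (3) implies (4). Theorem~\ref{thm:slice} shows that (4) implies (1), and (1) clearly implies (2).

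Assume (2). There is then a finite set $F$ such that the compact objects form $\thick(i^*S_q\mid q\in F)$. Each $\nu^nF$ has the same property, so we may take $F$ outside $U$ or inside $U$ as we please.

First take $F$ outside $U$. Then $\Ext^n_Q(S_q,S_b)=0$ for all $q\in F$, $b\in\Gamma$ and $n\geq1$. The objects $X$ for which there is an $n_0$ such that
\[
\Hom(X,\Sigma^ni^*S_b)=0\qquad\text{for all }n\geq n_0\text{ and all }b\in\Gamma
\]
form a thick subcategory. By Lemma~\ref{lem:bc} it contains the $i^*S_q$ with $q\in F$, and hence all compact objects. Take $X=i^*S_c$ with $c\in\Gamma$. Since $n_0$ does not depend on $b$, Lemmas~\ref{lem:bc} and \ref{lem:convex} show that $S_c$ has finite projective dimension over $\Gamma$.

In the notation of Remark~\ref{rem:T}, the subcategory $\mathcal T=\thick(T_b\mid b\in\Gamma)$ of $\smod Q$ therefore contains every finite dimensional module supported on $\Gamma$. The kernel of $Q(-,\nu b)\to\nu T_b$ is such a module, so $\nu\mathcal T\subseteq\mathcal T$. As $U=\bigcup_{m\geq0}\nu^m\Gamma$, we get $S_q\in\mathcal T$ for all $q\in U$.

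Now take $F$ inside $U$. It follows that there is a finite set $F'\subseteq\Gamma$ such that the $i^*T_b$ with $b\in F'$ generate $\sfD_Q(A)$. If $c\in\Gamma\setminus F'$, then Remark~\ref{rem:T} and Lemma~\ref{lem:bc} show that $i^*S_c$ is non-zero and receives no non-zero map from any shift of these generators. This is impossible, so $\Gamma=F'$ and (3) holds.
\end{proof}

The proof shows that $\Gamma$ meets each $\nu$-orbit exactly once. If $Q$ has no cycles, meaning that each strong component is a copy of $k$, then (3) just says that there are finitely many orbits.

\subsection{Tilting for arbitrary shapes}

We now make no assumption on the preorder. We suppose that $Q\not\cong k$; as $Q$ is connected, this means that no $S_q$ is projective. We also suppose given a triangulated equivalence $\sMod Q\cong\sfD(B)$ for a ring $B$.

Let $T\in\smod Q$ correspond to $B$, so that $B=\sHom(T,T)$ is a finite dimensional $k$-algebra. Write $H^n(X)=\sHom(T,\Sigma^nX)$, and let $(\sfD^{\leq0},\sfD^{\geq0})$ be the standard t-structure, transported to $\sMod Q$. We note that
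\begin{equation}\label{eq:rowcol}
\sum_n\dim H^n(S_q)<\infty\ \text{ for each }q,\qquad\sum_q\dim H^n(S_q)<\infty\ \text{ for each }n.
\end{equation}
The first holds because $S_q\in\thick(T)$, and the second because $\Sigma^{-n}T$ is finite dimensional.

\begin{lem}\label{lem:nu}
There is a $d\geq1$ such that
\[
\nu\sfD^{\leq0}\subseteq\sfD^{\leq-1},\qquad\nu^{-1}\sfD^{\geq0}\subseteq\sfD^{\geq1},\qquad\nu\sfD^{\geq d}\subseteq\sfD^{\geq0}.
\]
\end{lem}

\begin{proof}
By \eqref{eq:AR} we have $H^n(\nu T)\cong H^{-n-1}(T)^*$, so $\nu T\in\sfD^{\leq-1}$. Since $H^n(\nu^{-1}X)=\sHom(\nu T,\Sigma^nX)$, this gives the second inclusion. The first follows by taking left orthogonals. For the third, choose $d$ such that the compact object $\nu^{-1}T$ lies in $\sfD^{\leq d}$, and use $H^n(\nu X)=\sHom(\nu^{-1}T,\Sigma^nX)$.
\end{proof}

\begin{prop}\label{prop:finite}
The automorphism $\nu$ acts freely on the objects of $Q$ with finitely many orbits, and $B$ has finite global dimension.
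\end{prop}

\begin{proof}
By Lemma~\ref{lem:nu}, the non-zero object $\nu^iS_q$ lies in $\sfD^{\leq-1}$ for $i\gg0$ and in $\sfD^{\geq0}$ for $i\ll0$. So the orbit of $q$ is infinite. Moreover, there is an $i$ such that $\nu^iS_q$ lies in $\sfD^{\geq0}$ and $\nu^{i+1}S_q$ does not. Then $\nu^iS_q\notin\sfD^{\geq d}$, so $H^n(S_{\nu^iq})\neq0$ for some $0\leq n<d$. By \eqref{eq:rowcol}, only finitely many objects have this property, and we have shown that they meet every orbit.

Let $V\in\sMod Q$ correspond to a simple $B$-module. Each $\sHom(S_q,V)$ is finite dimensional, since $S_q\in\thick(T)$. The space $\sHom(\nu^iS_q,V)$ vanishes for $i\gg0$, and its dual $\sHom(V,\Sigma^{-1}\nu^{i+1}S_q)$ vanishes for $i\ll0$. As there are finitely many orbits, $\bigoplus_q\sHom(S_q,V)$ is finite dimensional.

Since $\Modu Q$ is locally noetherian, we may split off a maximal injective submodule and assume that $V$ has no non-zero injective submodule. A non-zero map $S_q\to V$ which factored through an injective would extend to an embedding of the injective envelope of $S_q$. So $\Hom(S_q,V)=\sHom(S_q,V)$, and the socle of $V$ is finite dimensional. The socle is essential because $\mfr$ is nilpotent, so $V$ embeds in a finite dimensional injective. Thus $V$ is compact, and every simple $B$-module is a perfect complex.
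\end{proof}

\begin{rem}
Let $p$ and $q$ run through representatives of the orbits. Then $\Lambda_i=\bigoplus_{p,q}Q(p,\nu^iq)$ defines a finite dimensional $\ZZ$-graded self-injective algebra whose indecomposable graded projectives form $Q$. So this part of the setup of \cite{GHJS} is forced by the conclusion. Section~\ref{ssec:strong} shows that non-negativity of the grading is not.
\end{rem}

To pass to general coefficients we need a bimodule version of $T$ with strong finiteness properties. The first step of its construction is Keller's \cite{Kel}.

\begin{lem}\label{lem:kernel}
There is a complex $W$ of finite dimensional projective $B$-$Q$-bimodules such that:
\begin{enumerate}
\item over $Q$, it is a complete resolution of $T$, and the action of $B$ induces the identity $B\to\sHom(T,T)$;
\item each $t_qW$ is a bounded complex of finitely generated projective left $B$-modules.
\end{enumerate}
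\end{lem}

\begin{proof}
Let $P$ be a complete resolution of $T$, and let $E$ be the truncation $\tau_{\leq0}$ of its dg endomorphism algebra. There is a quasi-isomorphism of dg algebras $E\to B$. The two-sided bar construction gives $E$-linear maps
\[
P\longleftarrow\mathrm{Bar}(E,E,P)\longrightarrow\mathrm{Bar}(B,E,P)=W.
\]
Both are homotopy equivalences over $Q$. For the first this is standard. The cone of the second has an exhaustive, degreewise split filtration by bar length, with contractible subquotients. So $W$ is a complex of projective bimodules satisfying (1).

The ideal generated by $\rad B$ and $\mfr$ is nilpotent with semisimple quotient. We may therefore discard a contractible summand and assume that $W$ is minimal, that is, its differential vanishes modulo this ideal. Then $\overline B\otimes_Bt_qW$ has zero differential, where $\overline B=B/\rad B$. By Proposition~\ref{prop:finite}, $\overline B$ has a resolution by finitely generated projective right modules of some finite length $r$. Computing the cohomology of $\overline B\otimes_Bt_qW$ with this resolution gives a constant $c$ such that
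\[
\dim\big(\overline B\otimes_Bt_qW^n\big)\leq c\sum_{j=0}^r\dim\mathrm H^{n+j}(t_qW)
\]
for all $n$ and $q$. Since $(t_qW)^*\cong\Hom_Q(W,S_q)$, we have $\mathrm H^n(t_qW)^*\cong H^{-n}(S_q)$. Now \eqref{eq:rowcol} shows that $\sum_n\dim t_qW^n$ is finite for each $q$, and that $\sum_q\dim t_qW^n$ is finite for each $n$. These are the two finiteness claims.
\end{proof}

\begin{lem}\label{lem:test}
A complex $Z$ in $\cA$ is contractible if $\Theta Z$ is exact for every $k$-linear functor $\Theta\colon\cA\to\Modu k$.
\end{lem}

\begin{proof}
Take $\Theta=\Coker(\cA(Z^{n+1},-)\to\cA(Z^n,-))$. The class of $\id_{Z^n}$ is a cycle in $\Theta Z$, hence a boundary. Letting $n$ vary, we get maps $s,s'$ of degree $-1$ with $\id=ds+s'd$. Then $dsd=d=ds'd$, so $s'ds$ is a contraction.
\end{proof}

\begin{thm}\label{thm:universal}
For every idempotent complete $k$-linear exact category $\cA$, the functor $\Hom_Q(W,-)$ induces a triangulated equivalence $\sfD_Q(\cA)\cong\sfD(\cA^B)$.
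\end{thm}

\begin{proof}
For $X\in\cA^Q$ let $GX=\Hom_Q(W,X)$. This is the complex in $\cA^B$ whose $n$th term is the finite sum $\bigoplus_q(t_qW^{-n})^*\otimes X(q)$. For a complex $Y$ in $\cA^B$, Lemma~\ref{lem:kernel}(2) shows that the total complex $Y\otimes_BW$ exists and is a complex over $\cP$, with
\begin{equation}\label{eq:top}
t_q(Y\otimes_BW)=Y\otimes_Bt_qW.
\end{equation}
Each $W(p)$ is a bounded exact complex of projective $B$-modules, so is contractible. Hence $Y\otimes_BW$ is a complete resolution of a diagram $LY$. The tensor-hom adjunction gives
\[
\Hom_{\sfK(\cA^B)}(Y,GX)\cong\mathrm H^0\Hom(Y\otimes_BW,X)\cong\Hom_{\sfK_Q(\cA)}(LY,X).
\]
So $L\colon\sfK(\cA^B)\to\sfK_Q(\cA)$ is a triangulated functor with right adjoint $G$. At each object and in each degree, these constructions use only finite sums and summands. Thus $L$, $G$, the unit, and the counit all commute with any $k$-linear functor $\Theta\colon\cA\to\Modu k$.

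Suppose first that $\cA=\Modu k$. By \eqref{eq:top} and Lemma~\ref{lem:induced}(1), $L$ kills acyclic complexes, so the adjunction descends to $\sfD(B)$. The induced functor $\sfD(B)\to\sMod Q$ preserves coproducts, sends the compact generator $B$ to the compact generator $T$, and is bijective on their graded endomorphisms. It is therefore an equivalence. So the unit is a quasi-isomorphism and the counit is a stable isomorphism. It also follows that the complexes $GS_q\cong(t_qW)^*$ generate $\sfD^b(\modu B)$ as a thick subcategory. Dualising, the $t_qW$ generate the perfect complexes of left $B$-modules as a thick subcategory.

Now let $\cA$ be arbitrary. Every $\Theta$ sends the cone of the unit $Y\to GLY$ to an exact complex, so this cone is contractible in $\cA$ by Lemma~\ref{lem:test}. Let $P$ be a complete resolution of the cone of the counit $LGX\to X$. Every $\Theta P$ is contractible, so each $t_qP$ is contractible by Lemma~\ref{lem:test}. By Lemma~\ref{lem:induced}(1), the counit is an isomorphism in $\sfK_Q(\cA)$.

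Finally, the complexes $Y\otimes_Bt_qW$ generate the same thick subcategory of $\sfK(\cA)$ as $Y\otimes_BB=Y$. By \eqref{eq:top}, $LY$ is exact if and only if $Y$ is acyclic. Since $X\cong LGX$, it follows that $G$ sends exact diagrams to acyclic complexes. So both functors descend to the derived categories, where the unit and counit are invertible.
\end{proof}

\section{Examples}\label{sec:ex}

We begin by recovering \eqref{eq:GHJS}, and then turn to shapes outside its scope.

\subsection{Non-negatively graded algebras}\label{ssec:graded}

Let $\Lambda$ be as in the introduction, with indecomposable projectives $P_i$ and top degree $\ell$, and let $Q=\{P_i(j)\}$. The levels of $h(P_i(j))=j$ are Morita equivalent to $\Lambda_0$, so $h$ is a height function. Its slice lies in heights $0,\ldots,\ell-1$.

The module in \eqref{eq:GHJS} is $T=\bigoplus_{j=0}^{\ell-1}\Lambda(j)_{\leq0}$. Up to multiplicities, it is the sum over $0\leq h(q)<\ell$ of the restrictions of the $Q(-,q)$ to $U$. Such a summand is projective if $q\in\nu U$, and is $T_q$ otherwise. By Remark~\ref{rem:T}, $\sHom(T,T)$ is Morita equivalent to the slice. So \eqref{eq:GHJS} is the case $\cA=\Modu A$ of Theorem~\ref{thm:A}. One may equally take for $\cA$ the coherent sheaves, or the vector bundles, on a noetherian $k$-scheme.

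\subsection{Multicomplexes}

Let $k=\ZZ$, so that $\cA$ is any idempotent complete exact category. Give $\Lambda=\ZZ[x_1,\ldots,x_r]/(x_1^{N_1},\ldots,x_r^{N_r})$, with all $N_i\geq2$, its $\ZZ^r$-grading. Let $Q$ have objects $\ZZ^r$ and $Q(a,b)=\Lambda_{b-a}$. Diagrams are then $r$-fold complexes with commuting differentials satisfying $d_i^{N_i}=0$, and $\nu$ is translation by $(N_1-1,\ldots,N_r-1)$. The sum of the coordinates is a height function with discrete levels, and its slice is
\[
\Gamma=\Big\{a\in\ZZ^r\ \Big|\ 0\leq\sum a_i<\sum(N_i-1)\Big\}.
\]

For $r=1$ this is the linearly oriented quiver $A_{N_1-1}$, as in \cite{IKM}. For double complexes it is the infinite zigzag
\[
\cdots\longleftarrow\bullet\longrightarrow\bullet\longleftarrow\bullet\longrightarrow\bullet\longleftarrow\cdots,
\]
in agreement with the familiar decomposition of double complexes of vector spaces into squares and zigzags; see \cite{KQ}. For $r\geq2$ an infinite category is unavoidable: after base change to a field, Theorem~\ref{thm:generator} shows that $\sfD_Q(A)$ has no single compact generator for any $A\neq0$.

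\subsection{Local algebras with arbitrary gradings}

Let $k$ be a field and $\mathbb G$ an abelian group. Let $\Lambda=k\oplus\mfm$ be a finite dimensional self-injective $\mathbb G$-graded algebra, where $\mfm\neq0$ is a nilpotent homogeneous ideal whose degrees generate $\mathbb G$. Let $Q$ have objects $\mathbb G$ and $Q(a,b)=\Lambda_{b-a}$. It is connected, and $\nu$ translates objects by the degree $s$ of the socle.

\begin{prop}
The category $\sfD_Q(k)$ is the derived category of a ring if and only if there is a homomorphism $\phi\colon\mathbb G\to\ZZ$ with finite kernel which is positive on all degrees occurring in $\mfm$. In that case $\sfD_Q(\cA)\cong\sfD(\cA^\Gamma)$ for all $\cA$, where $\Gamma=\{a\mid0\leq\phi(a)<\phi(s)\}$.
\end{prop}

\begin{proof}
Such a $\phi$ is a height function with discrete levels and finite slice $\Gamma$, so Theorem~\ref{thm:slice} applies.

Conversely, suppose that $\sfD_Q(k)\cong\sfD(B)$. By Proposition~\ref{prop:finite}, $\ZZ s$ is infinite and has finite index in $\mathbb G$. Choose $\phi$ with finite kernel and $\phi(s)>0$, and use it to regard $\Lambda$ as $\ZZ$-graded. Let $F$ be the minimal graded free resolution of $k=S_0$. By Lemma~\ref{lem:nu} and compactness of $S_0$, for each $a$ there is an $n_0$ with $\Ext^n_Q(S_0,\nu^iS_a)=0$ for all $n\geq n_0$ and $i\geq0$. The module $S_a$ sits in degree $-\phi(a)$, and there are finitely many orbits. So for each $m$, only finitely many $F_n$ have a generator of degree at most $m$.

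We can therefore choose a generator $v\in F_n$ whose degree is least among all generators of $F$, with $n$ as large as possible. Choose $\lambda\neq0$ in the lowest non-zero degree of $\Lambda$ with $\mfm_0\lambda=0$. The coefficients of the differential of $v$ lie in $\mfm_{\leq0}$, so $v\lambda$ is a cycle. It is not a boundary, since $F_{n+1}$ vanishes in its degree. Hence $n=0$ and $\lambda\notin\mfm$. So $\lambda$ is a unit of degree $0$, which gives $\Lambda_{<0}=0$ and $\mfm_0=0$.
\end{proof}

\subsection{A strongly connected shape}\label{ssec:strong}

Let $k$ be algebraically closed. Consider the quiver with arrows $a_1,a_3\colon1\to2$ and $a_2,a_4\colon2\to1$. We read indices modulo $4$ and compose from right to left. The relations
\[
a_{i-1}a_i=0,\qquad a_{i+3}a_{i+2}a_{i+1}a_i=a_{i+1}a_ia_{i+3}a_{i+2}
\]
define a Brauer graph algebra $\Lambda$, which is symmetric. Give $a_1$ degree $1$ and the other arrows degree $0$. Then $\Lambda_0$ has arrows $a_2,a_3,a_4$ and relations $a_2a_3=a_3a_4=0$, so has global dimension $3$. For the associated category $Q$ the Serre functor is the shift $(1)$, and Section~\ref{ssec:graded} gives $\sfD_Q(k)\cong\sfD(\Lambda_0)$.

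Let $X$ be the complex
\[
P_1\xrightarrow{\ (a_1,a_3)\ }P_2(1)\oplus P_2
\]
in degrees $-1$ and $0$. Ungraded, its differential is a minimal left $\operatorname{add}P_2$-approximation. So $X\oplus P_2$ is a silting mutation of $\Lambda$, and is tilting since $\Lambda$ is symmetric \cite{AI}. Its endomorphism algebra is $\ZZ$-graded, and is symmetric by \cite{Ric91}. Hence the full subcategory $Q'=\{X(j),P_2(j)\mid j\in\ZZ\}$ of the homotopy category of graded projectives satisfies our standing hypotheses, and is derived equivalent to $Q$.

The stable category is the bounded derived category modulo perfect complexes \cite{Ric89}, so $\smod Q'\cong\smod Q$. Thus $\smod Q'$ has a tilting object with endomorphism ring $\Lambda_0$, and $\sfD_{Q'}(k)\cong\sfD(\Lambda_0)$ by \cite{Kel}. Theorem~\ref{thm:C} now gives
\[
\sfD_{Q'}(\cA)\cong\sfD(\cA^{\Lambda_0})
\]
for every $\cA$. On the other hand, there are non-zero morphisms
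\[
P_2\xrightarrow{\ a_1a_4\ }P_2(1)\longrightarrow X\xrightarrow{\ (0,\,a_3a_2)\ }P_2,
\]
where the middle one is the inclusion. Together with their shifts, they show that $Q'$ is strongly connected. A height function on $Q'$ would be constant and have empty slice, so by Theorem~\ref{thm:A} there is none. Thus the hypothesis of Theorem~\ref{thm:B}(2) cannot be dropped, and $Q'$ does not arise from any non-negatively graded algebra.

\end{document}
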